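\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\wn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{center}
{\Large\bf Optimal thresholds for the stabilization of forced Navier--Stokes flows by a large average velocity}

\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how large the average velocity of a forced Navier--Stokes flow on the torus must be, in terms of the viscosity $\nu$, to produce an attracting eternal solution. For almost every direction, a speed of order $\nu^{-1}$ makes this solution attract all Leray--Hopf solutions, and we show that this order is optimal. Local attraction begins much earlier, at a speed of order $\nu^{-1/5}$ in dimension two and $\nu^{-1/3}$ in dimension three. For steady forces we identify the constant in this law and prove that it is sharp and positive for an open and dense set of forces.
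\end{abstract}

\section{Introduction}

Consider the incompressible Navier--Stokes equations on the torus $\T_d=(\R/2\pi\Z)^d$, $d\in\{2,3\}$,
\begin{equation}\label{eq:ns}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=f(t,x),\qquad \operatorname{div}u=0,
\end{equation}
where the force is divergence free and has zero mean. The average of $u$ is conserved, and we prescribe it:
\begin{equation}\label{eq:mean}
\frac1{(2\pi)^d}\int_{\T_d}u\,dx=\alpha=\lambda\omega,\qquad |\omega|=1,\quad\lambda>0 .
\end{equation}
In the frame moving with velocity $\alpha$, the $k$-th Fourier mode of $f$ oscillates with frequency $\lambda\,\omega\cdot k$. Cyranka and Zgliczy\'nski \cite{CZ} proved that, if none of these frequencies vanishes and $\lambda$ is large, then there is a solution close to $\alpha$ and defined for all $t\in\R$ (an \emph{eternal solution}). They showed that it attracts all solutions when $d=2$ and nearby solutions when $d=3$. Their theorem does not say how large $\lambda$ must be.

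We answer this question for a fixed smooth force of arbitrary size. There are two different thresholds.
\begin{itemize}
\item \emph{Global attraction.} For rational and for Diophantine directions, $\lambda\ge C/\nu$ gives an eternal solution $\alpha+\mathcal O(1/(\nu+\lambda))$ that attracts all Leray--Hopf solutions exponentially (Theorem~\ref{thm:global}). For each such direction there is a steady force for which global stabilization fails at $\lambda=c/\nu$, for all small $\nu$ (Theorem~\ref{thm:fail}).
\item \emph{Local attraction.} For Diophantine directions, a locally attracting eternal solution exists as soon as
\[
\lambda\ge C\nu^{-1/m},\qquad m=5\ \text{ if }d=2,\qquad m=3\ \text{ if }d=3 .
\]
For a steady force and small $\nu$, this solution is stable if $\nu\lambda^m>\kappa$ and unstable if $\nu\lambda^m<\kappa$, with an explicit $\kappa=\kappa(f,\omega)$ (Theorem~\ref{thm:local} gives the precise form). We have $\kappa>0$ for an open and dense set of forces (Theorem~\ref{thm:generic}).
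\end{itemize}

The idea behind the exponents is the following. The eternal solution differs from $\alpha$ by $\mathcal O(\lambda^{-1})$, and the energy method compares this quantity with $\nu$. A small perturbation, however, is swept past the eternal solution at speed $\lambda$ and feels only an averaged effect. Successive averaged terms have sizes $\lambda^{-3}$ and $\lambda^{-5}$. In dimension three the first one already causes growth. In dimension two it only shifts frequencies, and growth comes from the second. A large perturbation can escape averaging altogether: a vortex pair that propels itself against the mean flow stays at rest relative to the force and is sustained by it up to $\lambda\sim1/\nu$.

The closest later work is that of Cyranka, Mucha, Titi and Zgliczy\'nski \cite{CMTZ}. For a steady force and $\omega$ parallel to an axis, they proved convergence of all Leray--Hopf solutions in dimension three. A condition of the form $\lambda\gtrsim1/\nu$ is implicit in their two-dimensional argument, and their computations for Kolmogorov flows show a range of uniqueness that grows linearly with the speed. Theorem~\ref{thm:global} extends their result to other directions and to time-dependent forces. Its proof combines a standard fixed point argument with the energy comparison used in \cite{CZ,CMTZ}. The main new results are the other three theorems.

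Flows near a constant velocity have also been studied by KAM methods. Building on Baldi and Montalto \cite{BM}, Franzoi and Montalto \cite{FM} constructed two-dimensional quasi-periodic solutions uniformly in $\nu$, for small odd forces and most frequencies. We use a finite-order version of their reduction of the linearized operator to a Fourier multiplier. In \cite{FM} the parity assumption makes the inviscid multiplier purely imaginary, and it is pointed out that this may fail in dimension three. We assume no parity and compute the real part. Our counterexamples use two classical mechanisms: travelling vortex pairs (see \cite{CLZ} for the plane and \cite{SZ} for vortex patches on the torus) and steady streaming \cite{R}.

Two questions are left open. The failure of global stabilization at $\lambda=c/\nu$ is proved for particular forces, and we do not know whether it is generic. For directions with no Diophantine bound we obtain global attraction, but no power law for the threshold.

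Section~\ref{sec:global} treats global attraction. Section~\ref{sec:nf} contains the averaging lemma, which is applied to local attraction in Section~\ref{sec:local}. The constant $\kappa$ is computed in Section~\ref{sec:kappa}, and the counterexamples are built in Section~\ref{sec:fail}.

\subsection{Notation}

We write $w_k$ for Fourier coefficients. The space $H^s$ consists of divergence-free fields of zero mean with $\|w\|_s^2=\sum|k|^{2s}|w_k|^2<\infty$; it is complexified when we discuss spectra. With $P$ the Leray projection onto such fields, put
\[
D=\omega\cdot\nabla,\qquad B(v,w)=P(v\cdot\nabla w),\qquad X_vw=B(v,w)+B(w,v).
\]
For an operator $Y$, the block $Y(k',k)$ maps the mode $k$ to the mode $k'$. The Fourier multiplier with blocks $Y(k,k)$ is denoted by $\av Y$. The standard basis of $\R^d$ is $\be_1,\dots,\be_d$.

A function of $(t,x)$ is \emph{uniformly smooth} if it is continuous and all its $x$-derivatives are bounded on $\R\times\T_d$. The force is \emph{non-resonant} if $f_k\equiv0$ whenever $\omega\cdot k=0$. The direction $\omega$ is of \emph{finite type} if, for some $\gamma\in(0,1]$ and $\tau>0$,
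\begin{equation}\label{eq:dio}
|\omega\cdot k|\ge\gamma|k|^{-\tau}\qquad\text{for all $k\in\Z^d$ with }\omega\cdot k\ne0 .
\end{equation}
It is \emph{Diophantine} if, in addition, $\omega\cdot k\ne0$ for all $k\ne0$. Rational directions are of finite type, and almost every direction is Diophantine.

All solutions below satisfy \eqref{eq:mean}. As in \cite{CMTZ}, a Leray--Hopf solution satisfies the energy inequality from its initial time and from almost every later time.

\begin{definition}
The velocity $\alpha$ is \emph{globally stabilizing} if there are a bounded smooth eternal solution $\bar u$ and $C,c>0$ such that every Leray--Hopf solution $u$, starting at any time $t_0$, satisfies
\begin{equation}\label{eq:attr}
\|u(t)-\bar u(t)\|_0\le Ce^{-c(t-t_0)}\|u(t_0)-\bar u(t_0)\|_0,\qquad t\ge t_0 .
\end{equation}
An eternal solution $\bar u$ is \emph{locally attracting} if the strong solutions that start in an $H^1$-ball of fixed radius around $\bar u(t_0)$ are global and satisfy \eqref{eq:attr} with $\|\cdot\|_1$ in place of $\|\cdot\|_0$.
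\end{definition}

\section{Basic estimates and global attraction}\label{sec:global}

\subsection{The linear response}

The bounded solution $h$ of $\partial_th+\alpha\cdot\nabla h-\nu\Delta h=f$ is given by
\[
h_k(t)=\int_0^\infty e^{-z_ks}f_k(t-s)\,ds,\qquad z_k=\nu|k|^2+i\alpha\cdot k .
\]
Put $\wn v_s=\sum_k|k|^s\sup_t|v_k(t)|$.

\begin{lemma}\label{lem:small}
Let $f$ be uniformly smooth and $M:=\wn h_0\le\nu/8$. Then $\alpha$ is globally stabilizing, $\wn{\bar u-\alpha}_0\le2M$, and \eqref{eq:attr} holds with $C=1$ and $c=\nu-2M$.
\end{lemma}

\begin{proof}
We look for $\bar u=\alpha+v$ with $v=h-\mathcal K(v,v)$, where
\[
\mathcal K(v,w)_k(t)=\int_0^\infty e^{-z_ks}B(v,w)_k(t-s)\,ds .
\]
Since $|B(v,w)_k|\le|k|\sum_{p+q=k}|v_p||w_q|$, we have
\[
\wn{\mathcal K(v,w)}_{s+1}\le2^s\nu^{-1}\wn v_s\wn w_s,\qquad s\ge0 .
\]
The case $s=0$ shows that $v\mapsto h-\mathcal K(v,v)$ is a contraction of the ball $\wn v_0\le2M$. The cases $s=0,1,2,\dots$ show in turn that its fixed point is uniformly smooth.

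Let $w=u-\bar u$. The weak--strong energy inequality \cite{Se} gives, for $s=t_0$ and almost every $s>t_0$, and for all $t\ge s$,
\[
\|w(t)\|_0^2+2\nu\int_s^t\|w\|_1^2\le\|w(s)\|_0^2+2\int_s^t(w\cdot\nabla w,v).
\]
The last integrand is at most $2M\|w\|_1^2$. Thus $y=\|w\|_0^2$ satisfies $y(t)+2c\int_s^ty\le y(s)$. In particular $y(t)\le y(s)$ for almost every $s<t$, and hence $(1+2c(t-s))y(t)\le y(s)$ for admissible $s$. Iterating over finer and finer partitions by admissible times gives \eqref{eq:attr}.
\end{proof}

\subsection{Main theorem about the globally attracting solution}

\begin{theorem}\label{thm:global}
Let $f$ be non-resonant, with $f$ and $\partial_tf$ uniformly smooth.
\begin{itemize}
\item[(a)] For every $\omega$ and $\nu>0$, the velocity $\lambda\omega$ is globally stabilizing for all large $\lambda$, and $\sup|\bar u-\alpha|\to0$ as $\lambda\to\infty$.
\item[(b)] Let $\omega$ be of finite type and $\partial_t^2f$ uniformly smooth. There is $C_0=C_0(f,\omega)$ such that $\alpha$ is globally stabilizing whenever $\nu(\nu+\lambda)\ge4C_0$. Moreover
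\[
\sup|\bar u-\alpha|\le\frac{C_0}{\nu+\lambda},
\]
and \eqref{eq:attr} holds with $C=1$ and $c=\nu-C_0/(\nu+\lambda)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $a_{j,k}=\sup_t|\partial_t^jf_k|$. Integrating by parts zero, one or two times gives
\begin{equation}\label{eq:hk}
\sup_t|h_k|\le\min\left\{\frac{a_{0,k}}\nu,\ \frac{a_{0,k}+a_{1,k}/\nu}{|z_k|},\ \frac{a_{0,k}}{|z_k|}+\frac{a_{1,k}+a_{2,k}/\nu}{|z_k|^2}\right\}.
\end{equation}
For every mode present in $f$ we have $|z_k|\to\infty$ as $\lambda\to\infty$. The first two bounds and dominated convergence give $M\to0$, which proves (a).

In case (b), $|z_k|\ge\frac12\gamma|k|^{-\tau}(\nu+\lambda)$ for these modes. If $\nu(\nu+\lambda)\ge1$, then also $\nu+\lambda\ge1$, and the third bound gives $2M\le C_0/(\nu+\lambda)$ for some $C_0\ge1$. Now apply Lemma~\ref{lem:small}.
\end{proof}

\subsection{Comments on the scaling}

Lemma~\ref{lem:small} holds with the same proof for the viscous Burgers equation, with $B(v,w)=\frac12(vw)_x$. Let $A_V$ and $B_V$ bound the Fourier coefficients of $f$ and $\partial_tf$ as in \cite{CZ}. The second bound in \eqref{eq:hk} gives an attracting solution
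\[
\bar u=\alpha+\mathcal O\!\left(\frac{A_V+B_V/\nu}{\nu+|\alpha|}\right)
\]
whenever the fraction is small compared with $\nu$. This is the dependence on $\nu$ asked for in the comments that follow the Burgers theorem of \cite{CZ}.

For steady forces, non-resonance is necessary in Theorem~\ref{thm:global}. Indeed, let $\omega\cdot k=0$ and $\varepsilon=\sup_t\|\bar u-\alpha\|_0$. Averaging the equation for $\bar u_k$ in time gives $|f_k|\le\nu|k|^2\varepsilon+|k|\varepsilon^2$.

\section{Lemma on rapid oscillation for the linearized equation}\label{sec:nf}

In Sections~\ref{sec:nf}--\ref{sec:kappa} the direction $\omega$ is Diophantine and all derivatives of $f$ in $(t,x)$ are bounded. Put $m=5$ if $d=2$ and $m=3$ if $d=3$, and
\[
N=m+1,\qquad\eta=1/\lambda,\qquad\mu=\nu\eta,\qquad\sigma=\nu\lambda^m=\mu/\eta^N .
\]
We assume $\nu\le1$, $\eta\le1$ and $\sigma\ge\sigma_0$ for a fixed $\sigma_0>0$. Thus $\sigma_0\eta^6\le\mu\le\eta$. Constants may depend on $f$, $\omega$ and $\sigma_0$, but not on $\nu$, $\lambda$ or $t$. The substitution $u=\lambda(\omega+v)$ turns \eqref{eq:ns} into
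\begin{equation}\label{eq:v}
\eta\partial_tv+Dv+B(v,v)-\mu\Delta v=\eta^2f .
\end{equation}

\subsection{An approximate solution}

Let $v_j=0$ for $j<2$, and define $v_2,\dots,v_{18}$ by
\[
(D-\mu\Delta)v_j=\delta_{j2}f-\partial_tv_{j-1}-\sum_iB(v_i,v_{j-i}).
\]
Let $g_j$ be defined in the same way with $\mu=0$. In particular $g:=g_2=D^{-1}f$. By \eqref{eq:dio}, the inverse of $D-\mu\Delta$ loses at most $\tau$ derivatives, uniformly in $\mu\ge0$. By induction, all derivatives of $v_j$ are $\mathcal O(1)$, and all derivatives of $v_j-g_j$ are $\mathcal O(\mu)$.

The field $v^*=\sum_{j=2}^{18}\eta^jv_j$ therefore solves \eqref{eq:v} up to a residual $r$ with
\begin{equation}\label{eq:res}
\|r\|_s\le C_s\eta^{19}\le C_s'\eta\mu^3\qquad\text{for every }s .
\end{equation}
For $w=v-v^*$ we obtain
\begin{equation}\label{eq:w}
\LL w=-B(w,w)-r,\qquad\LL:=\eta\partial_t+D+X_{v^*}-\mu\Delta .
\end{equation}

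\subsection{A class of operators}

Let $\G$ be the space of operators $Y=P(b\cdot\nabla+R)P$, where $b$ is a smooth real vector field and $R$ is a matrix pseudodifferential operator of order zero on $\T_d$ that preserves real fields. A family in $\G$ is \emph{bounded} if $b$ and $R$ can be chosen bounded in all seminorms. Note that $D\in\G$, and that $X_v\in\G$ and $\av{X_v}=0$ for every smooth $v\in H^0$.

\begin{lemma}\label{lem:G}
Let $Y,S\in\G$. The following statements hold uniformly on bounded families.
\begin{itemize}
\item[(i)] $[Y,S]\in\G$, and $[\Delta,S]$ is bounded from $H^1$ to $H^{-1}$.
\item[(ii)] $S$ generates a strongly continuous group on every $H^s$.
\item[(iii)] $\av Y\in\G$, and the Hermitian parts of its blocks are bounded in $k$.
\item[(iv)] There is $\tilde S\in\G$, depending linearly on $Y$, with $[D,\tilde S]=\av Y-Y$ and $\av{\tilde S}=0$.
\end{itemize}
\end{lemma}

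\begin{proof}
We use the standard calculus \cite{T}. The projection $P$ has order zero, and the commutator of the scalar operator $b\cdot\nabla$ with an operator of order zero has order zero. Hence $P(b\cdot\nabla)(I-P)$ and $(I-P)(b\cdot\nabla)P$ have order zero. So $P(b\cdot\nabla)P(b'\cdot\nabla)P$ differs from $P(b\cdot\nabla)(b'\cdot\nabla)P$ by an operator of order zero, and $[Y,S]\in\G$ follows. The operator $[\Delta,S]$ has order two because $\Delta$ is scalar. Statement (ii) is the well-posedness of the symmetric hyperbolic system $\partial_sw=Sw$; see \cite[Chapter IV]{T}.

Conjugating $Y$ by translations gives a smooth function on $\T_d$ with values in $\G$. Its Fourier coefficients $Y^{(l)}$ consist of the blocks $Y(k+l,k)$, and they decay faster than any power of $|l|$ in every seminorm. The coefficient $Y^{(0)}=\av Y$ has blocks $i\,b_0\cdot k+\mathcal O(1)$, which proves (iii). Since $[D,Y^{(l)}]=i(\omega\cdot l)Y^{(l)}$, we may take
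\[
\tilde S=\sum_{l\ne0}\frac{iY^{(l)}}{\omega\cdot l}
\]
in (iv). The series converges by \eqref{eq:dio}.
\end{proof}

For $d=2$ all blocks are scalars, which we compute in the vorticity variable. If $\Omega^v=\operatorname{curl}v$, then
\begin{equation}\label{eq:c}
X_v(k+l,k)=c(l,k)\,\Omega^v_l,\qquad c(l,k)=(l_1k_2-l_2k_1)\left(|l|^{-2}-|k|^{-2}\right),
\end{equation}
with $c(l,0)=0$. The coefficients $c(l,k)$ are real. Consequently, for real $v,v'$ and each $l$,
\begin{equation}\label{eq:conj}
X_v(k,k+l)X_{v'}(k+l,k)\ \text{ and }\ X_{v'}(k,k+l)X_v(k+l,k)\ \text{ are complex conjugate.}
\end{equation}
In particular $\av{[X_v,X_{v'}]}$ is purely imaginary.

\subsection{The averaged operator}

\begin{lemma}\label{lem:nf}
There are real operators $T(t)$, uniformly bounded together with their inverses on $H^{-1}$, $H^0$ and $H^1$, such that
\[
T^{-1}\LL T=\eta\partial_t+A_0+E,\qquad\|E\|_{H^1\to H^{-1}}\le C\eta\mu .
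\]
Here $A_0$ is the Fourier multiplier
\begin{equation}\label{eq:A0}
A_0(k)=i\vartheta(k)+\eta^N\left(Z(k)+\sigma|k|^2\right),
\end{equation}
$\vartheta(k)=\omega\cdot k+\mathcal O(\eta^4|k|)$ is a real scalar, and $Z$ is a bounded family of multipliers in $\G$ that does not depend on $\nu$ or $\lambda$. If $f$ is steady, then none of these objects depends on $t$.
\end{lemma}

\begin{proof}
Write $X_j=X_{g_j}$ and $X=\sum_{j=2}^N\eta^jX_j$. We take $T=e^S$ with $S=\sum_{j=2}^N\eta^jS_j(t)$ and $S_j\in\G$. Then
\[
T^{-1}(\eta\partial_t+D+X)T=\eta\partial_t+\eta\int_0^1e^{-sS}\dot Se^{sS}\,ds+e^{-S}(D+X)e^S .
\]
For $Y\in\G$, expand $e^{-sS}Ye^{sS}=Y+s[Y,S]+\frac{s^2}2[[Y,S],S]+\cdots$ by Taylor's formula with integral remainder. By Lemma~\ref{lem:G}(i) and (ii), all coefficients belong to $\G$, and the remainder after $n$ terms is $\mathcal O(\eta^{2n})$ as a map from $H^1$ to $H^0$. The right-hand side above is therefore
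\[
\eta\partial_t+D+\sum_{j=2}^N\eta^j\left([D,S_j]+Y_j\right)+\mathcal O(\eta^{N+1}),
\]
where $Y_j\in\G$ involves only $X_2,\dots,X_j$ and $S_2,\dots,S_{j-1}$ with their time derivatives. Using Lemma~\ref{lem:G}(iv), we choose $S_j$ successively so that
\[
[D,S_j]+Y_j=Z_j:=\av{Y_j},\qquad\av{S_j}=0 .
\]
All $S_j$ and $Z_j$ are bounded in $\G$ together with their time derivatives.

The first terms are $Y_2=X_2$ and $Y_3=X_3+\dot S_2$. Hence $Z_2=Z_3=0$. Since $[D,X_v]=X_{Dv}$, both $S_2$ and $S_3$ have the form $X_v$ with $v$ real. Substituting $[D,S_2]=-X_2$ and $[D,S_3]=-X_3-\dot S_2$, we find
\begin{equation}\label{eq:Y45}
Y_4=X_4+\dot S_3+\tfrac12[X_2,S_2],\qquad Y_5=X_5+\dot S_4+\tfrac12[X_2,S_3]+\tfrac12[X_3,S_2],
\end{equation}
the second formula being needed only for $d=2$. In that case $Z_4$ and $Z_5$ are purely imaginary by \eqref{eq:conj}, and we put $i\vartheta=i\omega\cdot k+\eta^4Z_4+\eta^5Z_5$. For $d=3$ we put $\vartheta=\omega\cdot k$. In both cases $Z=Z_N$.

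It remains to account for $X_{v^*}-X$ and for the viscous term. As maps from $H^1$ to $H^{-1}$,
\[
X_{v^*}-X=\mathcal O(\eta^{N+1}+\mu\eta^2),\qquad
T^{-1}\Delta T-\Delta=\int_0^1e^{-sS}[\Delta,S]e^{sS}\,ds=\mathcal O(\eta^2).
\]
The total error is $\mathcal O(\eta^{N+1}+\mu\eta^2)=\mathcal O(\eta\mu)$.
\end{proof}

\section{Local attraction}\label{sec:local}

By Lemma~\ref{lem:G}(iii), the Hermitian parts of the blocks $Z(k)$ are bounded by a constant $C_Z>0$. For a steady force we define
\begin{equation}\label{eq:kappa}
\kappa=\kappa(f,\omega)=\sup\left\{-\frac{\re\zeta}{|k|^2}\ :\ k\ne0,\ \zeta\text{ an eigenvalue of }Z(k)\right\}.
\end{equation}
Since $|\re\zeta|\le C_Z$, we have $0\le\kappa<\infty$. Explicit formulas for $Z$ are given in \eqref{eq:Z3} and \eqref{eq:z2}.

\subsection{A quadratic form}

We distinguish three cases:
\begin{itemize}
\item[(a)] $\sigma\ge\sigma_0=2C_Z$;
\item[(b)] $f$ is steady and $\sigma\ge\sigma_0>\kappa$;
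\item[(c)] $f$ is steady and $\sigma=\sigma_0<\kappa$.
\end{itemize}

\begin{lemma}\label{lem:form}
In each case, for small $\eta$, there are quadratic forms $q=q_t$ with $|q(w)|\le C\|w\|_0^2$ and a constant $\beta\ge0$ such that $\LL w=F$ implies
\begin{equation}\label{eq:q}
\eta\frac d{dt}q(w)\le2\beta\eta^Nq(w)-c\mu\|w\|_1^2+C\|F\|_{-1}\|w\|_1 .
\end{equation}
In cases (a) and (b), $\beta=0$ and $q(w)\ge c\|w\|_0^2$. In case (c), $\beta>0$ and $q$ is negative on some smooth real field.
\end{lemma}

\begin{proof}
Let $J_k=Z(k)+\sigma|k|^2+\beta$. We construct Hermitian blocks $Q(k)$, with $Q(-k)=\overline{Q(k)}$, such that
\begin{equation}\label{eq:lyap}
Q(k)J_k+J_k^*Q(k)\ge c\,\sigma|k|^2 .
\end{equation}
If $\sigma_0|k|^2\ge2C_Z$, take $Q(k)=I$. This settles case (a) and leaves finitely many $k$ in the other cases.

In case (b), the spectrum of $Z(k)+\sigma_0|k|^2$ lies in the open right half-plane. Lyapunov's theorem gives $Q(k)>0$ satisfying \eqref{eq:lyap} at $\sigma=\sigma_0$, and hence for all $\sigma\ge\sigma_0$.

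In case (c), choose $\beta>0$ so that no $J_k$ has an eigenvalue on the imaginary axis, while some $J_k$ has one in the left half-plane. Apply Lyapunov's theorem on the spectral subspaces of the two half-planes, with opposite signs. This gives \eqref{eq:lyap}, and the corresponding $Q(k)$ has a negative direction.

Now put $y=T^{-1}w$ and $q(w)=(Qy,y)$. By Lemma~\ref{lem:nf}, $\eta\partial_ty+A_0y+Ey=T^{-1}F$. The scalar $i\vartheta$ does not contribute to the derivative of $q$. So \eqref{eq:lyap} gives
\[
\eta\frac{dq}{dt}\le2\beta\eta^Nq-c\mu\|y\|_1^2+C\eta\mu\|y\|_1^2+C\|F\|_{-1}\|y\|_1 ,
\]
which is \eqref{eq:q} for small $\eta$.
\end{proof}

\subsection{Main theorem about the locally attracting solution}

\begin{theorem}\label{thm:local}
Let $\omega$ be Diophantine and let all derivatives of $f$ be bounded. Let $m=5$ if $d=2$ and $m=3$ if $d=3$.
\begin{itemize}
\item[(a)] There is $C=C(f,\omega)$ such that, for $0<\nu\le1$ and $\nu\lambda^m\ge C$, there is a locally attracting eternal solution $\bar u$ with
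\begin{equation}\label{eq:size}
\sup_t\left\|\bar u-\alpha-\lambda^{-1}D^{-1}f\right\|_1\le C\lambda^{-2}.
\end{equation}
If $f$ is steady, then so is $\bar u$.
\item[(b)] Let $f$ be steady and $\sigma_0>\kappa$. The same conclusion holds for all sufficiently small $\nu$ and all $\lambda$ with $\nu\lambda^m\ge\sigma_0$.
\item[(c)] Let $f$ be steady and $0<\sigma_0<\kappa$. For all sufficiently small $\nu$ and $\nu\lambda^m=\sigma_0$, there is a steady solution $\bar u$ satisfying \eqref{eq:size} which is Lyapunov unstable in $H^1$. No other steady solution satisfies $\|u-\alpha\|_{18\tau+20}\le1$.
\end{itemize}
In (b) and (c) the constant in \eqref{eq:size} also depends on $\sigma_0$.
\end{theorem}

\begin{proof}
In all three cases the hypotheses allow us to assume that $\eta$ is small. Both \eqref{eq:w} and the equation for the difference of two of its solutions have the form
\begin{equation}\label{eq:gen}
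\LL w=-B(a,w)-B(w,b)-\tilde r,\qquad\tilde r\in\{r,0\}.
\end{equation}
We use this equation while $\|a\|_1,\|b\|_1\le\rho\mu$, where $\rho$ is a small constant. Sobolev embeddings give
\[
\|B(a,w)+B(w,b)\|_{-1}\le C\rho\mu\|w\|_1,\qquad\|B(a,w)+B(w,b)\|_0\le C\rho\mu\|w\|_2 .
\]
Hence \eqref{eq:q} and the usual $H^1$ energy estimate yield
\begin{align}
\eta\frac{dq}{dt}&\le2\beta\eta^Nq-c\mu\|w\|_1^2+C\|\tilde r\|_1\|w\|_1,\label{eq:q2}\\
\eta\frac d{dt}\|w\|_1^2+\mu\|w\|_2^2&\le C\|w\|_1^2+2\|\tilde r\|_1\|w\|_1 .\label{eq:H1}
\end{align}

\emph{Cases (a) and (b).} Put $\EE=q+\theta\mu\|w\|_1^2$ with a small constant $\theta>0$. Then $\theta\mu\|w\|_1^2\le\EE\le C\|w\|_1^2$, and \eqref{eq:q2}, \eqref{eq:H1} give
\begin{equation}\label{eq:E}
\eta\frac{d\EE}{dt}\le-c\mu\,\EE+C\mu^{-1}\|\tilde r\|_1^2 .
\end{equation}
In the region $\{\EE\le\mu^4\}$ we have $\|w\|_1\le C\mu^{3/2}\le\rho\mu/2$. By \eqref{eq:res} and \eqref{eq:E}, this is a trapping region for \eqref{eq:w}, and strong solutions starting in it are global. Applying \eqref{eq:E} with $\tilde r=0$, we see that the value of $\EE$ on the difference of two such solutions decays like $e^{-c\nu t}$.

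The solutions with $w(-j)=0$ therefore converge in $H^1$ as $j\to\infty$, locally uniformly in time. By \eqref{eq:H1} they are bounded in $L^2_{\rm loc}H^2$, so the limit $\bar w$ is an eternal strong solution. It is the only eternal solution in the trapping region, and hence it is steady if $f$ is. From \eqref{eq:res} and \eqref{eq:E},
\[
\EE(\bar w)\le C\eta^{38}\mu^{-2}\le C\eta^2\mu^4 .
\]
So the trapping region contains an $H^1$-ball of radius $c\mu^2$ around $\bar w(t)$, and $\bar w$ is locally attracting. Finally $\|\bar w\|_1\le C\eta^{19}\mu^{-3/2}\le C\eta^{10}$ and $v^*=\eta^2g+\mathcal O(\eta^3)$, which gives \eqref{eq:size}.

\emph{Case (c).} We first check that $|A_0(k)^{-1}|\le C/(\mu|k|^2)$. For $\sigma_0|k|^2\ge2C_Z$ this follows from the Hermitian part of \eqref{eq:A0}. For the finitely many other $k$ we have $A_0(k)=i\omega\cdot k+o(1)$ with $\omega\cdot k\ne0$. By Lemma~\ref{lem:nf}, the operator $A=D+X_{v^*}-\mu\Delta$ thus has an inverse from $H^{-1}$ to $H^1$ of norm at most $C/\mu$. For small $\rho$, the map $w\mapsto-A^{-1}(B(w,w)+r)$ is a contraction of the ball $\|w\|_1\le\rho\mu$. Its fixed point satisfies $\|\bar w\|_1\le C\eta^{19}/\mu$, which gives a steady solution with \eqref{eq:size}.

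Let $\bar w+w(t)$ be a strong solution with $q(w(0))<0$; such $w(0)$ can be arbitrarily small. While $\|w\|_1\le\rho\mu/2$, inequality \eqref{eq:q2} with $\tilde r=0$ gives
\[
q(w(t))\le q(w(0))\exp\left(2\beta\eta^{N-1}t\right).
\]
The right-hand side tends to $-\infty$, so $w(t)$ must leave this ball. This proves instability.

Let $v$ be a steady solution of \eqref{eq:v} with $\|v\|_{18\tau+20}\le\eta$. Then $w=v-v^*$ solves $(D-\mu\Delta)w=-B(v,w)-B(w,v^*)-r$, and so
\[
\|w\|_s\le C\eta\|w\|_{s+\tau+1}+C\eta^{19},\qquad2\le s\le17\tau+19 .
\]
Eighteen iterations give $\|w\|_2\le C\eta^{19}\le\rho\mu$. Hence $w=\bar w$.
\end{proof}

\section{The constant $\kappa$}\label{sec:kappa}

In this section $f$ is steady, so only even powers of $\eta$ occur in the proof of Lemma~\ref{lem:nf}. The map $f\mapsto g=D^{-1}f$ is an isomorphism of the Fr\'echet space of smooth divergence-free fields of zero mean.

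\begin{theorem}\label{thm:generic}
For every Diophantine $\omega$, the set of steady forces with $\kappa(f,\omega)>0$ contains a $C^\infty$-open and dense set. For these forces the local stability threshold in Theorem~\ref{thm:local} is
\[
\lambda=(1+o(1))\,(\kappa/\nu)^{1/m}\qquad\text{as }\nu\to0 .
\]
\end{theorem}

The second statement follows from the first and Theorem~\ref{thm:local}. For the first, we exhibit a continuous polynomial in $g$ that is not identically zero and whose non-vanishing implies $\kappa>0$. The set where such a polynomial does not vanish is open and dense.

\subsection{The proof of Theorem~\ref{thm:generic} for $d=3$}

By \eqref{eq:Y45} and the formula for $S_2$,
\begin{equation}\label{eq:Z3}
Z(k)=iM(k),\qquad M(k)=\sum_{l\ne0}\frac{X_g(k,k+l)X_g(k+l,k)}{\omega\cdot l}.
\end{equation}
Fix $l\ne-k$, and put $k'=k+l$ and $a=g_l\cdot k$. Dot products below are bilinear, and $P_k$ is the orthogonal projection onto $k^\perp$. For $w\in k^\perp$ and $w'\in(k')^\perp$,
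\begin{align*}
X_g(k',k)w&=i\left[aw+(w\cdot l)\left(g_l-2ak'/|k'|^2\right)\right],\\
X_g(k,k')w'&=iP_k\left[\bar aw'-(w'\cdot l)\overline{g_l}\right].
\end{align*}
Therefore
\begin{equation}\label{eq:XX}
X_g(k,k')X_g(k',k)w=-|a|^2w-(w\cdot l)P_k\left[\bar ag_l-a\overline{g_l}+\frac{2a(l\cdot k')\overline{g_l}-2|a|^2l}{|k'|^2}\right].
\end{equation}
Since $l\cdot P_kg_l=-a(l\cdot k)/|k|^2$, this map has real trace. So $\operatorname{tr}M(k)$ is real.

If $\det M(k)$ is not real, then the two eigenvalues of $M(k)$ have nonzero imaginary parts of opposite signs, and $\kappa>0$. It remains to show that the quartic form $\operatorname{Im}\det M(\be_3)$ is not identically zero.

Take $k=\be_3$, and let the only nonzero coefficients of $g$ be
\[
g_{(1,0,0)}=(0,1,1),\qquad g_{(0,1,1)}=(i,-1,1),
\]
and their conjugates. Then $a=1$ for all four modes, and the terms $-|a|^2w$ cancel between $l$ and $-l$. By \eqref{eq:XX}, the pair $\pm(1,0,0)$ gives $M\be_1=-2\be_2/\omega_1$. The pair $\pm(0,1,1)$ gives $M\be_2$. The first component of the bracket in \eqref{eq:XX} is $2i-6i/5$ for $l=(0,1,1)$, and it is $0$ for $l=-(0,1,1)$. Hence
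\[
M(\be_3)=\begin{pmatrix}0&-\dfrac{4i}{5(\omega_2+\omega_3)}\\[2mm]-\dfrac2{\omega_1}&*\end{pmatrix},\qquad\det M(\be_3)=-\frac{8i}{5\omega_1(\omega_2+\omega_3)} .
\]
This proves the theorem for $d=3$.\qed

\subsection{The proof of Theorem~\ref{thm:generic} for $d=2$}

\emph{A formula for $\re Z$.} As formal series in $\eta$, up to order six,
\[
(D+X)T=T\left(D+\eta^4Z_4+\eta^6Z\right).
\]
Apply this to the mode $k$ and divide by the scalar series $T(k,k)=1+\mathcal O(\eta^2)$. We obtain a formal eigenvector of $D+X$ whose $k$-th component is $1$. Its other components have the form $\eta^2t_2+\eta^4t_4+\cdots$, where
\begin{align*}
t_2(k+l)&=\frac{iX_2(k+l,k)}{\omega\cdot l},\\
t_4(k+l')&=\frac i{\omega\cdot l'}\Big(X_4(k+l',k)+\sum_lX_2(k+l',k+l)\,t_2(k+l)\Big).
\end{align*}
The $k$-th component of the eigenvalue equation at order $\eta^6$ reads
\[
Z(k)=\sum_{l\ne0}\big(X_2(k,k+l)\,t_4(k+l)+X_4(k,k+l)\,t_2(k+l)\big).
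\]
By \eqref{eq:conj}, the terms containing $X_4$ have a purely imaginary sum. With $\Omega=\operatorname{curl}g$ and \eqref{eq:c}, we get
\begin{equation}\label{eq:z2}
z(k):=-\re Z(k)=-\sum_LW_L\,p_L(k).
\end{equation}
Here $L=(l_1,l_2,l_3)$ runs over triples of nonzero lattice vectors with zero sum, and
\[
W_L=\frac{\re(\Omega_{l_1}\Omega_{l_2}\Omega_{l_3})}{(\omega\cdot l_1)(\omega\cdot l_3)},\qquad p_L(k)=c(l_1,k)\,c(l_2,k+l_1)\,c(l_3,k-l_3).
\]
The weights $W_L$ decay faster than any power of $|L|$. The function $z$ is even, and $\kappa=\sup_kz(k)/|k|^2$.

\emph{Behaviour for large $k$.} The reversed triple $L^*=(-l_3,-l_2,-l_1)$ has the same weight as $L$. So we may replace $p_L$ in \eqref{eq:z2} by $\tilde p_L=\frac12(p_L+p_{L^*})$. Put $k_0=k_3=k$, $k_1=k+l_1$ and $k_2=k-l_3$. Then
\[
\tilde p_L(k)=\frac12\prod_{j=1}^3\det(l_j,k_{j-1})\left[\prod_{j=1}^3\left(|l_j|^{-2}-|k_{j-1}|^{-2}\right)-\prod_{j=1}^3\left(|l_j|^{-2}-|k_j|^{-2}\right)\right].
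\]
The bracket is $\mathcal O(|k|^{-3})$. Hence, for $|k|\ge4|L|$,
\[
\tilde p_L=p^0_L+p^{1}_L+p^{2}_L+\mathcal O(|k|^{-3}),
\]
where $p^j_L$ is a rational function, smooth away from $0$ and homogeneous of degree $-j$. All bounds are polynomial in $|L|$.

For the cyclic shifts $L'=(l_2,l_3,l_1)$ and $L''=(l_3,l_1,l_2)$ we have
\[
\tilde p_{L'}(k)=\tilde p_L(k-l_1),\qquad\tilde p_{L''}(k)=\tilde p_L(k+l_3),\qquad W_L+W_{L'}+W_{L''}=0 .
\]
The last identity holds because $\sum_j\omega\cdot l_j=0$. Thus $z$ is a linear combination, with rapidly decaying coefficients, of the differences
\[
\tilde p_L(k+\xi)-\tilde p_L(k)=\xi\cdot\nabla p_L^0+\xi\cdot\nabla\left(p_L^1+\tfrac12\xi\cdot\nabla p_L^0\right)+\mathcal O(|k|^{-3}),\qquad\xi\in\{-l_1,l_3\}.
\]
Triples with $|L|>c|k|$ contribute $\mathcal O(|k|^{-3})$. Summing, we find $z=z_1+z_2+\mathcal O(|k|^{-3})$, with $z_j$ continuous and homogeneous of degree $-j$.

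The function $z_1$ is odd and $z$ is even, so $z_1=0$. The function $z_2$ is the divergence of a vector field homogeneous of degree $-1$. The flux of such a field through the circle $|k|=R$ does not depend on $R$, so $z_2$ has zero mean on circles. If $z_2(\be_1)\ne0$, then $z_2$ is therefore positive on an open cone. In that case $z(k)>0$ for some lattice point $k$, and $\kappa>0$.

\emph{An example.} It remains to show that the continuous cubic form $z_2(\be_1)=\lim_{n\to\infty}n^2z(n,0)$ is not identically zero. Let $\Omega_l=1$ for $l=\pm(1,0),\pm(0,1),\pm(1,1)$, and $\Omega_l=0$ otherwise. For $k=(n,0)$ we have $p_L(k)=0$ unless $l_2=\pm(1,0)$. This leaves four triples, all with $W_L=-1/(\omega_2(\omega_1+\omega_2))$.

Put $b=n^{-2}$ and $b_\pm=((n\pm1)^2+1)^{-1}$. The four values of $p_L(k)$ are $n^4/(n^2+1)$ times
\[
\left(\tfrac12-b\right)(1-b_\pm)\qquad\text{and}\qquad-(1-b)\left(\tfrac12-b_\pm\right).
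\]
Since $b_++b_--2b=4n^{-4}+\mathcal O(n^{-6})$, we obtain
\[
z(n,0)=\frac{n^4\,(b_++b_--2b)}{2(n^2+1)\,\omega_2(\omega_1+\omega_2)},\qquad z_2(\be_1)=\frac2{\omega_2(\omega_1+\omega_2)}\ne0 .
\]
This proves the theorem for $d=2$.\qed

\section{Failure of global attraction at speed $c/\nu$}\label{sec:fail}

We need two planar constructions, one for Diophantine and one for rational directions. We write $\nabla^\perp=(-\partial_2,\partial_1)$.

\subsection{A vortex pair at rest in a mean flow}

\begin{lemma}\label{lem:pair}
For every sufficiently small $a\in\R^2$ there is a smooth nonconstant steady solution $U$ of the unforced Euler equations on $\T_2$ with average $a$.
\end{lemma}

\begin{proof}
We work with odd scalar functions on $\T_2$.

\emph{A nondegenerate cellular flow.} Let $\Pi$ be the orthogonal projection onto the span of $\sin x_1$ and $\sin x_2$, which is the kernel of $-\Delta-1$ on odd functions. Put $\phi_*=\sin x_1+\sin x_2$ and $j(s)=s^3-\frac94s$. Consider the map
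\[
\Phi(\varepsilon,\phi)=(I-\Pi)\big(-\Delta\phi-\phi-\varepsilon j(\phi)\big)-\Pi j(\phi)
\]
from odd $H^2$ functions to odd $L^2$ functions. The two coordinates of $\Pi j(A_1\sin x_1+A_2\sin x_2)$ are
\[
A_1\left(\tfrac34A_1^2+\tfrac32A_2^2-\tfrac94\right),\qquad A_2\left(\tfrac34A_2^2+\tfrac32A_1^2-\tfrac94\right).
\]
They vanish at $A_1=A_2=1$, where their Jacobian is $\frac94-9\ne0$. So $\Phi(0,\phi_*)=0$, and $\partial_\phi\Phi(0,\phi_*)$ is block triangular and invertible.

Fix a small $\varepsilon>0$. The implicit function theorem gives $\phi_0$ near $\phi_*$ with $-\Delta\phi_0=F(\phi_0)$, where $F(s)=s+\varepsilon j(s)$. The operator
\[
\Lambda=-\Delta-F'(\phi_0)=(I-\Pi+\varepsilon\Pi)\,\partial_\phi\Phi(\varepsilon,\phi_0)
\]
is invertible on odd functions. By local uniqueness, $\phi_0$ shares with $\phi_*$ the symmetries
\[
\phi(-x_2,-x_1)=-\phi(x),\qquad\phi(x_2+\pi,x_1-\pi)=-\phi(x).
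\]
Hence $\phi_0$ vanishes on the lines $x_1+x_2=0$ and $x_1-x_2=\pi$ (mod $2\pi$). These lines cut the torus into the two squares
\[
G_\pm=\pm\{0<x_1+x_2<2\pi,\ |x_1-x_2|<\pi\}.
\]

\emph{Adding the mean flow.} Let $\chi$ be smooth and even, with $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. Put $F_\delta(s)=\chi(s/\delta)F(s)$. For $|a|\le\delta^2$, let $\ell$ be the linear function with $\nabla^\perp\ell=a$. We restrict $\ell$ to $G_+\cup G_-$ and regard it as a discontinuous odd function on $\T_2$, of size $\mathcal O(\delta^2)$. We solve
\begin{equation}\label{eq:semi}
-\Delta\phi=F_\delta(\phi+\ell).
\end{equation}
With $\phi=\phi_0+\xi$, this reads
\[
\xi=\Lambda^{-1}\mathcal N(\xi),\qquad\mathcal N(\xi)=F_\delta(\phi_0+\xi+\ell)-F(\phi_0)-F'(\phi_0)\xi .
\]
Consider continuous odd $\xi$ with $\|\xi\|_{L^\infty}\le\delta/4$. The cutoff matters only on the set $\{|\phi_0|\le3\delta\}$. The measure of this set tends to zero with $\delta$, since $\phi_0$ is real analytic and nonzero. Moreover $F_\delta-F=\mathcal O(\delta)$ and $F_\delta'-F'=\mathcal O(1)$. Consequently $\|\mathcal N(0)\|_{L^2}=o(\delta)$, and the Lipschitz constant of $\mathcal N$ from $L^\infty$ to $L^2$ is $o(1)$. As $\Lambda^{-1}$ maps $L^2$ into continuous functions, $\Lambda^{-1}\mathcal N$ is a contraction of this ball for small $\delta$.

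Near the boundaries of $G_\pm$ we have $|\phi+\ell|<\delta$, so the right-hand side of \eqref{eq:semi} vanishes there. The jumps of $\ell$ thus play no role, and $\phi$ is smooth by elliptic regularity. In each square, the vorticity of $U=a+\nabla^\perp\phi$ is a function of the stream function $\phi+\ell$, and it vanishes near the boundary. Hence $U\cdot\nabla U$ is curl free. It also has zero mean, so it is a gradient.
\end{proof}

\subsection{Unstable streaming in a rational direction}

We use the instability of the Kolmogorov flow \cite{MS,Y} in the following form. Let $V=(A\sin2x_2,0)$ with $|A|$ large. Then $-\Delta+X_V$, restricted to the modes with $k_1=1$, has an eigenvalue $-\zeta_0$ with $\re\zeta_0>0$.

\begin{lemma}\label{lem:stream}
Let $d=2$ and $\omega=\be_1$. There is a steady non-resonant trigonometric polynomial $f$ such that, for small $\nu$ and $\lambda=1/\nu$, there is a linearly unstable steady solution $u=\alpha+\mathcal O(\nu)$.
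\end{lemma}

\begin{proof}
Take $f=\partial_1g$ with $g=b\nabla^\perp\big(\cos x_1+\cos(x_1+2x_2)\big)$. Put $u=\alpha+\nu v(\nu t,x)$ and $R=\nu^{-2}$. Then
\[
\partial_tv+R\partial_1(v-g)+B(v,v)-\Delta v=0 .
\]
Let $\Pi_n$ be the projection onto the modes with $k_1=n$. As $R\to\infty$, the operator $K_R=(R\partial_1-\Delta)^{-1}$ converges to $K_\infty=(-\Delta)^{-1}\Pi_0$ in norm from $H^1$ to $H^2$. Steady solutions are the zeros of
\[
\Phi_R(v)=v-g-K_R\big(\Delta g-B(v,v)\big).
\]
On bounded subsets of $H^2$, this map converges in $C^1$ to $\Phi_\infty(v)=v-g+K_\infty B(v,v)$.

The $x_1$-average of the product of the two components of $g$ is $-b^2(1+\cos2x_2)$. So $\Pi_0B(g,g)=(2b^2\sin2x_2,0)$, and $\Phi_\infty$ vanishes at
\[
v_\infty=g+V,\qquad V=\left(-\tfrac12b^2\sin2x_2,\,0\right).
\]
The operator $K_\infty X_{v_\infty}$ takes values in the shear flows $\Pi_0H^2$ and vanishes on them. Its square is therefore zero, and $\Phi_\infty'(v_\infty)=I+K_\infty X_{v_\infty}$ is invertible. We obtain steady solutions $v_R\to v_\infty$ in $H^2$. Fix $b$ so large that $V$ is unstable.

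The linearization at $v_R$ has a solution $e^{(\zeta-iR)t}w(x)$ with $\re\zeta>0$ exactly when
\[
\Psi_R(\zeta)=I+\big(R(\partial_1-i)-\Delta+\zeta\big)^{-1}X_{v_R}
\]
is not invertible on $H^1$. Locally uniformly in $\re\zeta>0$, this analytic family converges in norm to
\[
\Psi_\infty(\zeta)=I+(-\Delta+\zeta)^{-1}\Pi_1X_{v_\infty}.
\]
Since $\Pi_1X_g\Pi_1=0$, the Kolmogorov eigenfunction lies in the kernel of $\Psi_\infty(\zeta_0)$. The operator $\Psi_\infty(\zeta)-I$ is compact, and it is small for large real $\zeta$. By the analytic Fredholm theorem, $\Psi_\infty$ is invertible on a small circle around $\zeta_0$.

Suppose that $\Psi_R$ were invertible throughout the enclosed disc for arbitrarily large $R$. The maximum principle would then bound $\Psi_R(\zeta_0)^{-1}$ uniformly, and $\Psi_\infty(\zeta_0)$ would be invertible. This contradiction shows that $v_R$ is linearly unstable for all large $R$.
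\end{proof}

\subsection{Main theorem about the optimality of the global threshold}

\begin{theorem}\label{thm:fail}
Let $d\in\{2,3\}$ and let $\omega$ be of finite type. There are a smooth, steady, non-resonant force $f$ and $c>0$ such that, for all small $\nu$, the velocity $\alpha=(c/\nu)\omega$ is not globally stabilizing. More precisely, either there are two different steady solutions or there is a linearly unstable one.
\end{theorem}

\begin{proof}
Suppose $\alpha$ is globally stabilizing. Letting $t_0\to-\infty$ in \eqref{eq:attr}, we see that every steady solution equals $\bar u$. Differentiating \eqref{eq:attr} with respect to smooth initial data, we see that the linearized flow at such a solution decays. So each of the two alternatives rules out global stabilization.

Let $d=2$. Then $\omega$ is either Diophantine or rational. In the first case take $U$ from Lemma~\ref{lem:pair} with $a=c\omega$, and put $f=-\Delta U$. This force is non-resonant because $\omega$ is irrational. For every $\nu$, the field $u=U/\nu$ is a steady solution of \eqref{eq:ns} with average $(c/\nu)\omega$, and $\|u-\alpha\|_1$ is of order $1/\nu$. On the other hand $\nu\lambda^5\to\infty$ as $\nu\to0$. So Theorem~\ref{thm:local}(a) gives a second steady solution, with $\|\bar u-\alpha\|_1=\mathcal O(\nu)$.

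In the second case $\omega=n/|n|$ with $n\in\Z^2$. Let $O$ be the rotation taking $\omega$ to $\be_1$; the matrix $|n|O$ has integer entries. The transformation
\[
u(t,x)\mapsto|n|\,O^{-1}u\big(|n|^2t,\ |n|Ox\big)
\]
maps solutions on $\T_2$ to solutions on $\T_2$ with the same viscosity and a correspondingly rescaled force. It carries the example of Lemma~\ref{lem:stream} to the direction $\omega$, with $c=|n|$.

Let $d=3$. After permuting the coordinates we may assume $\omega'=(\omega_1,\omega_2)\ne0$, and then $\omega'/|\omega'|$ is of finite type. Take the planar example for this direction, extend it independently of $x_3$, and add the constant third component $\lambda\omega_3$. The force remains non-resonant, and both alternatives persist.
\end{proof}

\end{document}
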